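\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rX}{\mathcal{X}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CHM}{CHM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Multiplicative McKay correspondence by counting]
{Motivic multiplicative McKay correspondence for surfaces by counting}
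\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Tian proved that the orbifold motive of a projective Gorenstein
orbifold surface with isolated stacky points is isomorphic, as an algebra in
complex Chow motives, to the motive of the minimal resolution. We give a
simpler proof. Each algebra is built from the motive of the singular surface
and one non-degenerate quadratic space per singular point, so over the complex
numbers only dimensions have to be compared. We compare them by one blow-up and
a count of eigenlines. The proof uses no characters, no McKay graph, no A-D-E
classification and no decomposition theorem for semismall maps.
\end{abstract}
\maketitle

\section{Introduction}

A non-trivial finite subgroup $G\subset\SL_2(\C)$ gives a singular surface
$\C^2/G$ with two smooth models: the minimal resolution and the stack
$[\C^2/G]$. McKay \cite{McK} observed that the exceptional curves of the
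resolution match the non-trivial irreducible representations of $G$, in such a
way that their intersection numbers can be read from tensor products with
$\C^2$. In particular, there are as many exceptional curves as non-trivial
conjugacy classes. This says that the cohomology of the resolution has the same
dimension as the orbifold cohomology of the stack. The latter carries the
product of Chen and Ruan \cite{CR}, and Ruan predicted a comparison of rings.

\begin{conj}[Ruan \cite{Ru}]
If $Y$ is a crepant resolution of the coarse space of a smooth proper Gorenstein
orbifold $\rX$, then $H^*_{orb}(\rX,\C)$ is isomorphic to $H^*(Y,\C)$ with its
quantum corrected product.
\end{conj}

For surfaces there is no quantum correction \cite[Lemma 2.3]{FT}, and Fu and
Tian established the following motivic form of the conjecture. Our purpose is
to give a simpler proof of it.

\begin{thm}[Fu--Tian {\cite[Theorem 1.2]{FT}}]\label{thm:main}
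Consider a smooth proper Deligne--Mumford stack $\rX$ of dimension two whose
stacky points are isolated and whose coarse moduli space $X$ is projective and
Gorenstein. If $f\colon Y\to X$ is the minimal resolution, then
\[
\h(Y)_\C\simeq\h_{orb}(\rX)_\C
\]
as algebra objects in the category $\CHM_\C$ of complex Chow motives.
Consequently there are isomorphisms of $\C$-algebras
\begin{align*}
\CH^*(Y)_\C&\simeq\CH^*_{orb}(\rX)_\C, & H^*(Y,\C)&\simeq H^*_{orb}(\rX,\C),\\
K_0(Y)_\C&\simeq K_{orb}(\rX)_\C, & K^{top}(Y)_\C&\simeq K^{top}_{orb}(\rX)_\C.
\end{align*}
\end{thm}

The proof in \cite{FT} decomposes $\h(Y)$ by the theorem of de Cataldo and
Migliorini on semismall maps \cite{dCM}. It labels the summands by
representations and writes down a map using the character formula of Bryan,
Graber and Pandharipande \cite{BGP}. It then checks that this map is
equivariant, multiplicative and invertible. The check of multiplicativity takes
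as input the full McKay correspondence, with its incidence relations.

Our point is that no formula is needed. At a singular point, each of the two
products is encoded by a non-degenerate quadratic form. Any isometry between
these forms will do, and over $\C$ an isometry exists as soon as the dimensions
agree. Thus all that is required of the McKay correspondence is the equality of
two integers, and we prove this equality directly (Lemma~\ref{lem:count}). We
also obtain the decomposition of $\h(Y)$ directly, from the localization
sequence. Global quotients need no separate treatment. The resulting isomorphism
is defined over a field generated by finitely many square roots of rational
numbers. Unlike that of \cite{FT}, it depends on a choice of bases.

Several ingredients come from earlier work. The shape of the two multiplication
tables is that of \cite[\S\S3--4]{FT}, where the quadratic forms also appear, as
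a way to see that the explicit map is invertible. Fantechi and G\"ottsche
\cite[\S2]{FG} had compared the two forms in type $A$ and noted that their real
signatures differ. Splitting off the exceptional curves by means of their
intersection matrix goes back to Mumford \cite{Mu}; see \cite{dCM,Wi} for
motives. Lemma~\ref{lem:count} is classical (\textit{cf.}\ \cite{IR}), and our
proof is a counting version of Brylinski's dual McKay correspondence \cite{Br},
as explained in \cite[\S\S2--3]{Do}. We prove all of these steps below. For the
$\C^*$-equivariant analogue on $[\C^2/G]$, where the product is no longer
encoded by a quadratic form, see the recent work of Li and Perroni \cite{LP}.

Section~\ref{sec:prelim} contains the definitions and the standard facts that
we quote. Section~\ref{sec:proof} contains the proof.

\medskip
\noindent\textbf{Convention:} The base field $k$ is algebraically closed of
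characteristic zero, and is $\C$ in the topological statements. Coefficients are
rational unless indicated. A quadratic space is a finite-dimensional vector
space with a symmetric bilinear form.

\section{Chow motives and orbifold products}\label{sec:prelim}

Let $\Sigma\subset X$ be the finite set of stacky points, and $G_x$ the
stabilizer at $x\in\Sigma$. Formally near $x$, the stack is $[\A^2/G_x]$, where
$G_x\subset\GL_2(k)$ acts freely away from the origin. For such a group, the
quotient is Gorenstein only if $G_x\subset\SL_2(k)$ \cite{Wa}. Hence every
$g\neq1$ in $G_x$ has eigenvalues $\lambda,\lambda^{-1}\neq1$, and so has age $1$.

\subsection{The category of Chow motives}

We use contravariant motives \cite{An}, with unit $\one$ and Lefschetz motive
$\LL=\one(-1)$. Thus $\CH^i(Z)=\Hom(\LL^{\otimes i},\h(Z))$, and pull-back along
the diagonal makes $\h(Z)$ a commutative algebra. Note that
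\begin{equation}\label{eq:vanish}
\Hom(\LL^{\otimes2},\LL)=\CH^1(\Spec k)=0.
\end{equation}

For stacks and their coarse spaces we use Vistoli's intersection theory
\cite{Vi}. The rational Chow ring of a smooth separated Deligne--Mumford stack
is identified with the Chow group of its coarse space, and also with the
operational Chow ring \cite[Chapter 17]{Fu} of that space. Such coarse spaces
therefore have pull-backs, a projection formula and, when projective, the usual
calculus of correspondences. Admitting them does not change the category of
motives \cite[Theorem 2.1]{To}. In particular, $\h(\rX)=\h(X)$ as algebras. For
a finite group $H$ we have $\h(BH)=\one$, and the fundamental class of $BH$ has
degree $1/|H|$.

A point $x\in X$ gives a restriction morphism $x^*\colon\h(X)\to\one$ and a
zero-cycle of degree one, $[x]\colon\LL^{\otimes2}\to\h(X)$.

\subsection{Orbifold theory}\label{sub:orb}

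The inertia stack $I\rX$ parametrizes points of $\rX$ with an automorphism $g$.
The double inertia stack $I^2\rX=I\rX\times_\rX I\rX$ parametrizes points with
two automorphisms $(g,h)$. Let $p_1,p_2,m\colon I^2\rX\to I\rX$ send $(g,h)$ to
$g$, $h$ and $gh$ respectively. The \emph{orbifold motive} is
$\h_{orb}(\rX)=\h(I\rX)(-\age)$. Its product is the composite of correspondences
\begin{equation}\label{eq:star}
\alpha\star\beta=m_*\bigl(p_1^*\alpha\cdot p_2^*\beta\cdot c_{top}(R)\bigr),
\end{equation}
where $R$ is the obstruction bundle. This is the product defined by
three-pointed twisted stable maps of genus and degree zero, as in
\cite[\S2.3]{FT}, written on the double inertia stack; see \cite{AGV,JKK,EJK}.
We need only the rank of $R$. At a point $(g,h)$ lying over a point of $\rX$
with tangent space $T$, it equals \cite[Lemma 1.12]{FG}
\begin{equation}\label{eq:rank}
\age(g)+\age(h)-\age(gh)-\dim T^{gh}+\dim(T^g\cap T^h).
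\end{equation}

The rings $\CH^*_{orb}(\rX)$ and $H^*_{orb}(\rX)$ are the realizations of
$\h_{orb}(\rX)$. The ring $K_{orb}(\rX)$ is $K_0(I\rX)_\Q$ modulo the kernel of
the Chern character, with product \eqref{eq:star} in which
$\lambda_{-1}(R^\vee)$ replaces $c_{top}(R)$; similarly for $K^{top}_{orb}(\rX)$.
This is the \emph{small} orbifold K-theory \cite{JKK,EJK}. For $\rX=[S/G]$ with
$G$ finite, it is the ring $\bigl(\bigoplus_gK_0(S^g)_\Q\bigr)^G$ of
\cite[Definition 2.1]{FT}.

\subsection{Algebras attached to quadratic spaces}

\begin{defi}\label{def:model}
Let $V=(V_x,q_x)_{x\in\Sigma}$ be a family of quadratic spaces. Put
\[
\h(X)[V]:=\h(X)\oplus\bigoplus_{x\in\Sigma}V_x\otimes\LL .
\]
Give it the unit of $\h(X)$ and the multiplication whose only non-zero
components are
\begin{enumerate}
\item[(a)] the product $\h(X)\otimes\h(X)\to\h(X)$;
\item[(b)] $x^*\otimes\id\colon\h(X)\otimes(V_x\otimes\LL)\to V_x\otimes\LL$,
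and the same with the two factors exchanged;
\item[(c)] $q_x\otimes[x]\colon(V_x\otimes\LL)\otimes(V_x\otimes\LL)\to\h(X)$.
\end{enumerate}
\end{defi}

The definition involves nothing about $V_x$ except its form. Hence any family
of isometries $V_x\otimes\C\simeq W_x\otimes\C$, together with the identity of
$\h(X)$, gives an isomorphism of algebras $\h(X)[V]_\C\simeq\h(X)[W]_\C$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Resolution side}

Let $V_x$ be the vector space with basis the irreducible curves in $f^{-1}(x)$,
equipped with the intersection form. As for any resolution of a normal surface,
this form is negative definite \cite{Mu}.

\begin{prop}\label{prop:res}
There is an isomorphism of algebras $\h(X)[V]\simeq\h(Y)$.
\end{prop}

\begin{proof}
Let $E_1,\dots,E_N$ be all the exceptional curves. The class of $E_i$ defines
a morphism $e_i\colon\LL\to\h(Y)$ and a transposed morphism
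$e_i'\colon\h(Y)\to\LL$, with $e_i'e_j=(E_i\cdot E_j)$ and
$e_je_i'=[E_i\times E_j]$. Set
\[
\Phi:=(f^*,e_1,\dots,e_N)\colon\h(X)[V]\longrightarrow\h(Y).
\]

\emph{$\Phi$ has a left inverse.} We have $f_*f^*=\id$ because $f$ is
birational. We have $f_*e_i=0$ because $E_i$ is contracted, and $e_i'f^*=0$ by
transposition. So $(f_*,e_1',\dots,e_N')\circ\Phi$ is block diagonal. Its blocks
are the identity and the intersection matrix, which is invertible.

\emph{$\Phi$ has a right inverse.} The morphism $f^*f_*$ is the cycle class
$(f\times f)^*[\Delta_X]$. Remove from $X\times X$ the points $(x,x)$ with
$x\in\Sigma$. What remains of $\Delta_X$ lies in the smooth open set
$(X\setminus\Sigma)^2$, over which $f\times f$ is an isomorphism. It is
therefore regularly embedded, and its Gysin pull-back is its inverse image. Thus
$[\Delta_Y]-(f\times f)^*[\Delta_X]$ restricts to zero on the complement of
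$\bigcup_{x\in\Sigma}f^{-1}(x)\times f^{-1}(x)$. This closed set is a union of
surfaces $E_i\times E_j$, so the localization sequence for $\CH_2$ gives
\[
\id_{\h(Y)}=f^*f_*+\sum_{i,j}c_{ij}\,e_je_i'\qquad\text{with }c_{ij}\in\Q .
\]
The right-hand side factors through $\Phi$. Hence $\Phi$ is an isomorphism, and
the $\h(X)$-component of its inverse is $f_*$.

\emph{$\Phi$ is multiplicative.} We check the three items of
Definition~\ref{def:model}.
\begin{enumerate}
\item[(a)] The pull-back $f^*$ is a morphism of unital algebras.
\item[(b)] Suppose $f(E_i)=x$, and let $\nu$ be the map from the normalization
of $E_i$ to $Y$. Multiplication by $[E_i]$ is $\nu_*\nu^*$. Since $f\nu$ is
constant with value $x$, we get $\nu_*\nu^*f^*=e_i\circ(x^*\otimes\id_\LL)$.
\item[(c)] By \eqref{eq:vanish}, the product
$[E_i]\cdot[E_j]\colon\LL^{\otimes2}\to\h(Y)$ has only an $\h(X)$-component,
namely $f_*([E_i]\cdot[E_j])$. This is $(E_i\cdot E_j)[x]$ if both curves lie
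over $x$, and zero if they lie over different points.\qedhere
\end{enumerate}
\end{proof}

\subsection{Orbifold side}

Let $W_x$ be the space of conjugation-invariant functions
$G_x\setminus\{1\}\to\Q$, equipped with the form
\[
\langle a,b\rangle_x=\frac1{|G_x|}\sum_{g\neq1}a(g)\,b(g^{-1}).
\]
It is non-degenerate: if $a\neq0$ and $b(g):=a(g^{-1})$, then
$\langle a,b\rangle_x>0$.

\begin{prop}\label{prop:orb}
There is an isomorphism of algebras $\h(X)[W]\simeq\h_{orb}(\rX)$.
\end{prop}

\begin{proof}
We have $I\rX=\rX\sqcup\coprod_xI_x$, where $I_x=[(G_x\setminus\{1\})/G_x]$ for
the conjugation action. The stack $I_x$ has age $1$ and motive $W_x\otimes\one$.
This identifies the two objects, and we go through the components of $I^2\rX$ to
compare the products. Those with $g,h,gh\neq1$ contribute nothing, by
\eqref{eq:vanish}. On all the others the rank \eqref{eq:rank} is zero, so
$c_{top}(R)=1$. They are as follows.
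\begin{enumerate}
\item[(a)] The locus $g=h=1$ is $\rX$, and gives the product of $\h(X)$.
\item[(b)] The locus $g=1\neq h$ over $x$ is $I_x$. On it $p_2$ and $m$ are the
identity, and $p_1$ induces the constant map to $x\in X$. It gives
$x^*\otimes\id$. The locus $g\neq1=h$ is symmetric.
\item[(c)] The locus $h=g^{-1}\neq1$ over $x$ is again $I_x$. On it
$p_1^*a\cdot p_2^*b$ is the function $g\mapsto a(g)b(g^{-1})$, a zero-cycle of
degree $\langle a,b\rangle_x$. Its image under $m_*$ is
$\langle a,b\rangle_x[x]$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The multiplicative correspondence}

By Lemma~\ref{lem:count} below, $\dim V_x=\dim W_x$ for each $x\in\Sigma$.
Choose orthogonal bases $(v_i)$ of $V_x$ and $(w_i)$ of $W_x$. Both forms are
non-degenerate, so
\[
v_i\longmapsto\sqrt{\frac{(v_i\cdot v_i)}{\langle w_i,w_i\rangle_x}}\;w_i
\]
is an isometry $V_x\otimes\C\simeq W_x\otimes\C$. Propositions \ref{prop:res}
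and \ref{prop:orb} now give isomorphisms of algebras
\[
\h(Y)_\C\simeq\h(X)[V]_\C\simeq\h(X)[W]_\C\simeq\h_{orb}(\rX)_\C .
\]
Taking Chow groups and cohomology yields the first two consequences.

The other two follow because the Chern character identifies K-theory with the
Chow ring, and topological K-theory with cohomology, on both sides. For $Y$ this
is classical. For $\rX$ it is an easy case of the orbifold Chern character of
\cite{JKK,EJK}, which can be seen as follows. The map $\ch$ is onto: use line
bundles and points in the algebraic case, and classes from the coarse space of
$I\rX$ in the topological case. It respects the part of \eqref{eq:star} coming
from $\rX\subset I^2\rX$, which is the ordinary product. The other components of
$I^2\rX$ have dimension zero, and in both theories their K-classes are virtual
representations. There $\ch\lambda_{-1}(R^\vee)=c_{top}(R)$, both being $1$ if
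$R=0$ and $0$ otherwise. Finally $\ch$ commutes with $m_*$ on these components,
by Riemann--Roch for the finite representable map $m$ \cite{EG}, since Todd
classes act trivially on zero-cycles. This proves Theorem~\ref{thm:main}.
\hfill$\square$

\medskip
It remains to prove the equality of dimensions.

\begin{lemma}\label{lem:count}
Let $G\subset\SL_2(k)$ be a finite subgroup. The number $r$ of exceptional
curves on the minimal resolution of $\A^2/G$ equals the number $c$ of
non-trivial conjugacy classes of $G$.
\end{lemma}

\begin{proof}
Suppose first that $G$ preserves a line. By averaging it preserves a complement,
so in suitable coordinates
$G=\{\operatorname{diag}(\zeta,\zeta^{-1}):\zeta^n=1\}$. The quotient is the
surface $z_1z_2=z_3^n$. Its minimal resolution is crepant, with a chain of $n-1$
exceptional curves. So $r=n-1=c$.

Suppose from now on that $G$ preserves no line. By the above, the stabilizer
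$G_\ell$ of each line $\ell\in\PP^1$ is a proper cyclic subgroup. Each
$g\neq\pm1$ in $G$ has exactly two eigenlines, with different eigenvalues.

\emph{The group contains $-1$.} Otherwise $|G|$ is odd, since $-1$ is the only
involution in $\SL_2(k)$. Count the pairs $(g,\ell)$ with $1\neq g\in G_\ell$ in
two ways and divide by $|G|$:
\[
2\Bigl(1-\frac1{|G|}\Bigr)=\sum_{\ell\in\PP^1/G}\Bigl(1-\frac1{|G_\ell|}\Bigr).
\]
The non-zero terms on the right are at least $2/3$, so there are at most two of
them. Each is less than $1-1/|G|$, a contradiction. We may thus write
$|G_\ell|=2n_\ell$.

\emph{Counting curves.} Let $Z$ be the quotient by $\pm1$ of the blow-up of
$\A^2$ at the origin. If $u,v$ are the coordinates of $\A^2$, then $Z$ is covered
by two affine planes, with coordinates $(u^2,v/u)$ and $(v^2,u/v)$. Since
\[
d(u^2)\wedge d(v/u)=2\,du\wedge dv=-d(v^2)\wedge d(u/v),
\]
the form $du\wedge dv$ is regular and nowhere zero on $Z$. The group
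$\bar G=G/\{\pm1\}$ acts on $Z$ preserving this form, and acts freely outside the
exceptional curve $\PP^1$. The stabilizer of $\ell\in\PP^1$ is cyclic of order
$n_\ell$, and acts on the tangent plane faithfully and with determinant one. By
the first case, the image of $\ell$ in $Z/\bar G$ has a crepant resolution with
$n_\ell-1$ exceptional curves. Resolving all these points gives a resolution of
$\A^2/G$ with trivial canonical bundle. It contains no $(-1)$-curve, so it is the
minimal one. Including the curve $\PP^1/\bar G$, we find
\[
r=1+\sum_{\ell\in\PP^1/G}(n_\ell-1).
\]

\emph{Counting classes.} Consider the $G$-orbits of pairs $(g,\ell)$ with
$g\in G_\ell\setminus\{\pm1\}$. Each of the $c-1$ conjugacy classes other than
$\{1\}$ and $\{-1\}$ gives two orbits, distinguished by the eigenvalue of $g$ on
$\ell$. Each orbit of lines gives $2n_\ell-2$ orbits, because $G_\ell$ is
abelian. Hence
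\[
2(c-1)=\sum_{\ell\in\PP^1/G}(2n_\ell-2)=2(r-1).\qedhere
\]
\end{proof}

\end{document}
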